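# The Hamiltonian formulation of General Relativity: exact closure of the algebra of space-time diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two statements about canonical General Relativity (GR) are widely accepted: (i) its gauge generators close with structure functions, and not as the Lie algebra of space-time vector fields; (ii) this Lie algebra can be represented only by adding a reference fluid or by replacing Cauchy data with histories. We show that both fail once Dirac's metric phase space is enlarged by pure-gauge pairs, the time derivatives of $g_{0\mu}$ and their momenta. Kiriushcheva and Kuzmin obtained the diffeomorphism transformation from Castellani's generator on the surface of primary constraints. We correct this generator by terms quadratic in the constraints so that $\{G(\xi),G(\eta)\}=G([\xi,\eta])$ and $\{g_{\mu\nu},G(\xi)\}=\mathcal L_\xi g_{\mu\nu}$ hold identically for all field-independent space-time vector fields. The generators are spatially local and are equivalent to the vacuum constraints together with the vanishing of the gauge momenta. The result holds in every dimension $d\ge3$, for every cosmological constant, and at all data, including data with Killing vectors. The momentum map is found in closed form. In canonical variables it is a formal power series in the added momenta only, and no finite number of added fields would suffice.

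> *"We must therefore renounce the idea that the constraints should be the momentum map of a symmetry group (such as the group of diffeomorphisms of spacetime)."*
> C. Blohmann, M. C. B. Fernandes and A. Weinstein [1]

## I. INTRODUCTION

The epigraph records the usual answer to an old question. The action of GR is invariant under

$$\delta g_{\mu\nu}=\mathcal L_\xi g_{\mu\nu}=\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu ,\tag{1}$$

and these transformations form the Lie algebra of space-time vector fields. Can the constraints of the Hamiltonian formulation [2, 3] be arranged into generators that represent this algebra by Poisson brackets (PBs)?

Kiriushcheva and Kuzmin [4], following [5], applied Castellani's procedure [6] to Dirac's Hamiltonian and recovered (1) with field-independent parameters. Their result has three limitations. The chain of constraints ends, and $g_{ij}$ transforms according to (1), only on the surface of primary constraints. The generator contains the velocities $\partial_tg_{0\mu}$, which are not phase-space variables. Finally, the PB of two generators was not computed, so a representation of the Lie algebra was not established.

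There is a known obstacle. Bergmann and Komar [7] and Salisbury and Sundermeyer [8] observed that repeated commutators of (1) involve time derivatives of unbounded order. Pons, Salisbury and Shepley [9, 10] therefore use parameters that depend on the lapse and shift, and their generators close with structure functions. Lee and Wald [11] met the same difficulty in the covariant phase space.

Several authors have obtained a true Lie algebra by changing the problem. Isham and Kuchař [12] added embedding variables and coordinate conditions (see also [13, 14]). The vanishing of their generators describes gravity with a reference fluid, and further constraints are needed to return to the vacuum theory. Savvidou [15] represented diffeomorphisms on a space of histories. The combinations of Brown and Kuchař [16] close with structure constants, but they generate no normal deformations on the vacuum constraint surface. Blohmann, Fernandes and Weinstein [1] reproduced the constraint brackets by a Lie algebroid over an enlarged space. As Blohmann, Schiavina and Weinstein report [17], neither this algebroid nor their later Lie–Rinehart algebra was found to have the Hamiltonian property.

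We keep the vacuum theory and the parameters of (1), and admit all time derivatives of $g_{0\mu}$ as pure-gauge coordinates. On solutions, the action of vector fields on these coordinates is evident. The difficulty is to make it Hamiltonian, with exact closure, away from the constraint surface. We shall construct local generators with

$$\{G(\xi),G(\eta)\}=G([\xi,\eta]),\tag{2}$$

whose vanishing is equivalent to the ordinary constraints. To our knowledge no such generators have been given before.

The construction borrows three tools. One is the Z4 extension of the Einstein equations [18], whose relation to Hamiltonian extensions of GR was studied in [19, 20]. Another is the use of a step function in time to express a symplectic form (see, e.g., [21]). The last is the order-by-order form of the Darboux–Moser argument [22]. The new step is to let the Z4 vector be a one-sided distribution. Its multipole moments on the initial surface supply exactly the missing momenta.

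In the next Section we describe the phase space, show that Castellani's generator does not satisfy (2), and state the result. In Section III we build a covariant model of the phase space, with a momentum map in closed form. Section IV brings this model to canonical variables. In Section V we obtain the generator and compare it with that of [4].

## II. THE EXTENDED PHASE SPACE AND CASTELLANI'S GENERATOR

### A. Variables and local functions

Space-time is $\mathbb R\times\Sigma$, with $x^0=t$ and signature $(-,+,\dots,+)$. The surface $\Sigma$ is compact, without boundary, space-like and of dimension $n=d-1\ge2$. We identify a space-time field $f$ with its Taylor series at $t=0$. The coefficients $f^{(k)}=\partial_t^kf|_{t=0}$ are arbitrary smooth fields on $\Sigma$. Vector fields of this kind form a Lie algebra $\mathfrak g$. Their components $\xi^\mu$ are always field-independent.

We write

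$$q_{ij}=g_{ij},\qquad u_\mu=g_{0\mu},\qquad N=(-g^{00})^{-1/2},\qquad N^i=-g^{0i}/g^{00},$$

and $\sqrt q$ for $\sqrt{\det q_{ij}}$. The extended phase space has the symplectic potential

$$\Theta_{\rm can}=\int_\Sigma\Big(p^{ij}\delta q_{ij}+\sum_{k\ge0}r_k^\mu\,\delta u^{(k)}_\mu\Big),\tag{3}$$

with the convention $\{q,p\}=1$. Here $r_0^0=p^{00}$ and $r_0^i=2p^{0i}$, so that $y=(q,p,u^{(0)},r_0)$ are Dirac's variables. The constraints are all the $r_k^\mu$ together with

$$\mathcal H_\perp=\frac1{\sqrt q}\Big(p^{ij}p_{ij}-\frac{(p^i_i)^2}{n-1}\Big)-\sqrt q\,\big(R(q)-2\Lambda\big),\qquad \mathcal H_i=-2q_{ij}D_kp^{jk}.\tag{4}$$

The added pairs are pure gauge, so the reduced phase space is the usual one.

For $k\ge1$, assign *degree* $1$ and *weight* $k$ to $r_k$, to $\delta r_k$ and to their spatial derivatives. All other variables have degree and weight zero. A *local function* is a formal sum over weights in which each term is a polynomial in finitely many variables and their spatial derivatives. The coefficients are smooth in $x$ and in the undifferentiated metric. Thus there is no expansion in Dirac's variables or in his constraints.

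A series *converges* if only finitely many of its terms contribute to each weight. Local functionals and local forms are integrals over $\Sigma$ of such expressions. The PB of two local functionals converges, because each weight of a functional involves only finitely many $u^{(k)}$.

We need three ideals of local functions, each closed under spatial differentiation and convergent sums:

- $\mathfrak m$, generated by the $r_k$ with $k\ge1$;
- $\mathfrak n$, generated by the $r_k$ with $k\ge0$;
- $\mathcal I$, generated by all the $r_k$ and by $\mathcal H_\perp,\mathcal H_i$.

### B. Castellani's generator does not close

Put $\varepsilon^\perp=N\xi^0$ and $\varepsilon^i=\xi^i+N^i\xi^0$ at $t=0$, and let $H[\varepsilon]=\int_\Sigma(\varepsilon^\perp\mathcal H_\perp+\varepsilon^i\mathcal H_i)$. The natural candidate for the generator is

$$G_C(\xi)=H[\varepsilon]+\sum_{k\ge0}\int_\Sigma r_k^\mu\,(\mathcal L_\xi g)^{(k)}_{0\mu}.\tag{5}$$

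The time derivatives of $q_{ij}$ in (5) are eliminated by Hamilton's equations for $H[N,N^i]$. The first of these is

$$\dot q_{ij}=\frac{2N}{\sqrt q}\Big(p_{ij}-\frac{q_{ij}\,p^l_l}{n-1}\Big)+D_iN_j+D_jN_i .\tag{6}$$

Up to conventions, $H[\varepsilon]$ and the term $k=0$ make up the generator of [4]. That paper takes $\xi_\mu$ to be field-independent. We use $\xi^\mu$, whose Lie bracket does not involve the metric.

The generator (5) violates (2). Take $\xi=tv$ and $\eta=tv'$, where $v,v'$ are vector fields on $\Sigma$. Then $\varepsilon=0$, and $G_C(\xi)$ is linear in the $r_k$. Its term $k=0$ depends on $(q,p)$ only through $r_0^iq_{ij}v^j$, and its term $k=1$ only through $r_1^i\dot q_{ij}v^j$. By (6), the part of $\{G_C(\xi),G_C(\eta)\}$ bilinear in $r_0$ and $r_1$ is

$$\frac{n+1}{n-1}\int_\Sigma\frac N{\sqrt q}\Big[(r_0\cdot v')(r_1\cdot v)-(r_0\cdot v)(r_1\cdot v')\Big],\tag{7}$$

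where the dot is taken with $q_{ij}$. This does not vanish, whereas $G_C([\xi,\eta])$ is linear in the $r_k$.

### C. Infinitely many fields are necessary

The observation of [7–9] can be put in the following form. Suppose that a phase space has a finite number $F$ of fields. Suppose also that each $g^{(k)}_{\mu\nu}$ is a function of finitely many of their derivatives, and that (1) is generated for all $\xi\in\mathfrak g$. The functions $f_k=g_{00}^{(k)}$, $0\le k\le F$, then have some common differential order $a$, and

$$\delta f_k=2g_{0\mu}\,\xi^{\mu(k+1)}+\text{terms containing }\xi^{(0)},\dots,\xi^{(k)} .$$

Since the covector $g_{0\mu}$ is non-zero, the $\delta f_k$ can be prescribed freely near a point. The $(F+1)\binom{l+n}{n}$ spatial derivatives of the $f_k$ of order at most $l$ therefore have independent differentials. But they depend on only $F\binom{l+a+n}{n}$ variables. For large $l$ this is a contradiction.

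### D. Summary and statement of the result

An infinite tower of variables is necessary, and Castellani's generator on this tower still fails to close. The rest of the paper proves that it can be repaired.

**Theorem.** *For every $d\ge3$ and every $\Lambda$ there are local functionals*

$$G(\xi)=\sum_{m\ge0}\int_\Sigma\xi^{\mu(m)}G_{m,\mu},\qquad \xi\in\mathfrak g,$$

*and a metric $\hat g_{\mu\nu}$ whose Taylor coefficients are local functions, with the following properties.*

**(A)** *Equation (2) holds identically.*

**(B)** *$\{\hat g_{\mu\nu},G(\xi)\}=\mathcal L_\xi\hat g_{\mu\nu}$ holds identically. Modulo $\mathfrak m$ we have $\hat g^{(0)}_{ij}=q_{ij}$ and $\hat g^{(k)}_{0\mu}=u^{(k)}_\mu$. Modulo $\mathcal I$, $\hat g$ is the formal solution of the vacuum Einstein equations with Cauchy data $(q,p)$.*

**(C)** *The $G_{m,\mu}$ generate exactly the constraint ideal $\mathcal I$.*

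**(D)** *The correction to Castellani's generator is quadratic in the constraints: $G(\xi)-G_C(\xi)=\sum_{k\ge0}\int_\Sigma r_k^\mu\,\iota_{k,\mu}$ with $\iota_{k,\mu}\in\mathcal I$.*

## III. A COVARIANT MODEL OF THE PHASE SPACE

### A. One-sided distributions

Let $Y(t)$ be the Heaviside function, so that $Y'$ is Dirac's delta function. We use tensor fields of the form

$$Yf+\sum_{k\ge1}a_k(x)\,Y^{(k)},\qquad Y^{(k)}=\frac{d^kY}{dt^k},$$

where $f$ is a Taylor series and the sum is finite. These are ordinary distributions, taken modulo smooth fields that vanish for $t\le0$. They can be differentiated and multiplied by Taylor series, and every linear identity of tensor calculus holds for them. We never multiply two of them.

A field with $f=0$ will be called a *layer*. A layer density can be integrated over space-time:

$$\int(-1)^k\,a\,Y^{(k+1)}\,h=\int_\Sigma a\,h^{(k)} .\tag{8}$$

The integral of the divergence of a layer vanishes.

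### B. The space of pairs $(g,Z)$

For $L=\sqrt{-g}\,(R-2\Lambda)$ we have

$$\delta L=E^{\mu\nu}\delta g_{\mu\nu}+\partial_\mu\vartheta^\mu ,\tag{9}$$

$$E^{\mu\nu}=-\sqrt{-g}\,\big(R^{\mu\nu}-\tfrac12Rg^{\mu\nu}+\Lambda g^{\mu\nu}\big),\qquad \vartheta^\mu=\sqrt{-g}\,\big(g^{\alpha\beta}\delta\Gamma^\mu_{\alpha\beta}-g^{\mu\alpha}\delta\Gamma^\beta_{\alpha\beta}\big).$$

Introduce the covariant operator

$$(BZ)^{\mu\nu}=-\tfrac12\sqrt{-g}\,\big(\nabla^\mu Z^\nu+\nabla^\nu Z^\mu-g^{\mu\nu}\nabla_\alpha Z^\alpha\big).\tag{10}$$

Commuting covariant derivatives gives

$$-2\nabla_\mu(BZ)^{\mu\nu}=\sqrt{-g}\,\big(\Box Z^\nu+R^\nu{}_\mu Z^\mu\big).\tag{11}$$

The time derivative of $Z$ enters (10) as $b(\partial_tZ)$, where

$$b^{\mu\nu}(z)=-\tfrac12\sqrt{-g}\,\big(g^{0\mu}z^\nu+g^{0\nu}z^\mu-g^{\mu\nu}z^0\big),\qquad b^{0\nu}(z)=-\tfrac12\sqrt{-g}\,g^{00}z^\nu .\tag{12}$$

We define $\mathcal P$ to be the space of pairs $(g,Z)$ with

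$$Z=YW+\sum_{k\ge1}(-1)^kz_kY^{(k)},\qquad E=BW .\tag{13}$$

Here $W$ is a Taylor series, and we put $z_0=W^{(0)}$. Up to the normalization of $W$, the equation $E=BW$ is the Z4 system [18]. It says that

$$P=BZ-YE\tag{14}$$

is a layer. By (11) and the Bianchi identity it also implies

$$\Box W^\nu+R^\nu{}_\mu W^\mu=0 .\tag{15}$$

Let us find the free data on $\mathcal P$. Put $e^{\mu\nu}=g^{\mu\nu}-g^{0\mu}g^{0\nu}/g^{00}$, so that $e^{0\nu}=0$ and $e^{ij}=q^{ij}$. Second time derivatives enter $E^{\mu\nu}$ only through

$$\tfrac12\sqrt{-g}\,g^{00}\big(e^{\mu\alpha}e^{\nu\beta}-e^{\mu\nu}e^{\alpha\beta}\big)\,\partial_t^2g_{\alpha\beta}.$$

By (12), the $(0\nu)$ components of $E=BW$ can be solved algebraically for $\partial_tW$. Since $n\ge2$, the $(ij)$ components can then be solved for $\partial_t^2q$. The system is thus equivalent to

$$\partial_tW=F_1(q,\partial_tq,u,\partial_tu,W),\qquad \partial_t^2q=F_2(q,\partial_tq,u,\partial_tu,W),\tag{16}$$

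where $F_1$ and $F_2$ also contain spatial derivatives of their arguments.

We trade $\partial_tq$ at $t=0$ for $\pi^{ij}=\sqrt q\,(K^{ij}-Kq^{ij})$, where $K_{ij}=(\partial_tq_{ij}-D_iN_j-D_jN_i)/2N$. Equations (16) fix all Taylor coefficients recursively, so

$$q_{ij},\qquad\pi^{ij},\qquad u_\mu^{(k)},\qquad z_k^\mu\qquad(k\ge0)\tag{17}$$

are free coordinates on $\mathcal P$. No constraint is imposed on $(q,\pi)$. Each Taylor coefficient of $g$ and $W$ is a differential polynomial in (17) that does not involve $z_1,z_2,\dots$. Induction on (16) also shows that

$$q^{(j)}\ \text{ depends on }u^{(k)}\text{ only for }k\le j-1 .\tag{18}$$

### C. An invariant two-form

For $\xi\in\mathfrak g$ define

$$X_\xi\,g=\mathcal L_\xi g,\qquad X_\xi Z=\mathcal L_\xi Z .\tag{19}$$

The second Lie derivative is taken in the sense of distributions, so it also acts on $Y$. The regular part $W$ transforms by $\mathcal L_\xi W$, and the equation $E=BW$ is covariant. Hence $X_\xi$ is a vector field on $\mathcal P$, local in the coordinates (17).

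Consider the one-form

$$\Theta=\int_\Sigma\vartheta^0+\int P^{\mu\nu}\delta g_{\mu\nu},\qquad\Omega=\delta\Theta .\tag{20}$$

We compute the Lie derivative $\mathbb L_{X_\xi}\Theta$ in field space. Since $\xi$ is field-independent, $\mathbb L_{X_\xi}\delta g=\mathcal L_\xi\delta g$. Since $\vartheta^\mu$ is a covariant vector density,

$$\mathbb L_{X_\xi}\vartheta^\mu=\partial_\nu(\xi^\nu\vartheta^\mu-\xi^\mu\vartheta^\nu)+\xi^\mu\partial_\nu\vartheta^\nu .$$

For $\mu=0$ the first term is a spatial divergence. Using (9),

$$\mathbb L_{X_\xi}\int_\Sigma\vartheta^0=\delta\int_\Sigma\xi^0L-\int_\Sigma\xi^0E^{\mu\nu}\delta g_{\mu\nu}.\tag{21}$$

The last term is the familiar reason why transverse diffeomorphisms are not Hamiltonian off shell.

In (14) the fields $BZ$ and $E$ transform by Lie derivatives, but the explicit factor $Y$ does not transform. Therefore

$$X_\xi P=\mathcal L_\xi(BZ)-Y\mathcal L_\xi E=\mathcal L_\xi P+\xi^0Y'E .$$

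The density $\mathcal L_\xi(P^{\mu\nu}\delta g_{\mu\nu})$ is the divergence of a layer, so

$$\mathbb L_{X_\xi}\int P^{\mu\nu}\delta g_{\mu\nu}=\int_\Sigma\xi^0E^{\mu\nu}\delta g_{\mu\nu}.\tag{22}$$

Adding (21) and (22), the unwanted term cancels, and $\mathbb L_{X_\xi}\Theta=\delta\int_\Sigma\xi^0L$. Cartan's formula now gives

$$i_{X_\xi}\Omega=-\delta J(\xi),\qquad J(\xi)=i_{X_\xi}\Theta-\int_\Sigma\xi^0L .\tag{23}$$

### D. The momentum map

Let $j^\mu=\vartheta^\mu(\mathcal L_\xi g)-\xi^\mu L$ be the Noether current. By (9) and the Bianchi identity, $j^\mu+2E^{\mu\nu}\xi_\nu$ is divergence-free for all $g$ and $\xi$. Represent $g$ and $\xi$ by smooth fields near $\Sigma$, with $\xi$ cut off at some small $t>0$. Gauss's theorem shows that this current has zero flux through $\Sigma$. Hence

$$J(\xi)=-2\int_\Sigma E^{0\nu}\xi_\nu+\int P^{\mu\nu}\mathcal L_\xi g_{\mu\nu}.\tag{24}$$

Integrate the last term by parts, and use $\nabla_\mu P^{\mu\nu}=\nabla_\mu(BZ)^{\mu\nu}-Y'E^{0\nu}$. The terms with $E^{0\nu}$ cancel, and (11) gives

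$$J(\xi)=\int\xi^\nu M_\nu,\qquad M_\nu=\sqrt{-g}\,\big(\Box Z_\nu+R_{\nu\mu}Z^\mu\big).\tag{25}$$

By (15), $M_\nu$ is a layer. It is built covariantly from $g$ and $Z$, so $X_\eta M=\mathcal L_\eta M$. One more integration by parts yields

$$X_\eta J(\xi)=-\int(\mathcal L_\eta\xi)^\nu M_\nu=J([\xi,\eta]).\tag{26}$$

### E. Summary

The space $\mathcal P$ carries a closed two-form (20), an action (19) of all space-time vector fields, and an equivariant momentum map (25). These formulas involve no series expansion, gauge condition or inversion of a differential operator. They are valid whether or not the metric has Killing vectors. It remains to identify $(\mathcal P,\Omega)$ with the canonical phase space (3).

## IV. CANONICAL VARIABLES

### A. The momenta

Write $P=\sum_{k\ge0}(-1)^kP_kY^{(k+1)}$, with the $P_k$ independent of $t$. From (12)–(14),

$$P_k=b(z_k)+\sum_{j>k}A\,z_j .\tag{27}$$

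Here and below, each $A$ stands for some spatial differential operator of finite order whose coefficients do not involve $z_1,z_2,\dots$.

We write $\simeq$ for equality of one-forms up to $\delta$ of a local functional. The standard relation $\int_\Sigma\vartheta^0\simeq\int_\Sigma\pi^{ij}\delta q_{ij}$, which holds off shell [11], and (8) give

$$\Theta\simeq\int_\Sigma\Big(\pi^{ij}\delta q_{ij}+\sum_{k\ge0}P_k^{\mu\nu}\,\delta g^{(k)}_{\mu\nu}\Big).\tag{28}$$

First set $z_1=z_2=\dots=0$. Then (28) becomes $\int_\Sigma p^{\mu\nu}\delta g_{\mu\nu}$, where

$$p^{0\mu}=b^{0\mu}(z_0),\qquad p^{ij}=\pi^{ij}+\psi^{ij},\qquad\psi^{ij}=b^{ij}(z_0).\tag{29}$$

We take (29) as the definition of Dirac's momenta on all of $\mathcal P$. By (12) this change of variables is algebraically invertible, and

$$\psi^{ij}=(N^2q^{ij}-N^iN^j)\,p^{00}-N^ip^{0j}-N^jp^{0i}.\tag{30}$$

Next expand each $\delta q^{(j)}$ in (28) in the coordinates, and integrate by parts on $\Sigma$. For $k\ge1$, define $r_k^\mu$ to be the coefficient of $\delta u_\mu^{(k)}$. By (18), the term $P_j^{il}\delta q^{(j)}_{il}$ contributes to it only if $j>k$. Therefore

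$$r_k^0=b^{00}(z_k)+\sum_{j>k}Az_j,\qquad r_k^i=2b^{0i}(z_k)+\sum_{j>k}Az_j .\tag{31}$$

This system is triangular, and its diagonal is algebraically invertible. Back substitution gives $z_k=\sum_{j\ge k}A\,r_j$, so $z_k$ is a local function of degree one and weight at least $k$. In particular, the $z_k$ with $k\ge1$ generate $\mathfrak m$, and all the $z_k$ generate $\mathfrak n$.

We may now regard $g^{(k)}$, $\Theta$ and $J(\xi)$ as local objects in the sense of Section II A. The derivation $X_\xi$ preserves convergent sums, because $X_\xi z_k$ involves only the $z_j$ with $j\ge k-1$. Identities (23) and (26) hold for every finite sequence $z_k$, and hence they hold weight by weight.

The form (28) contains no $\delta z_k$ with $k\ge1$. Consequently

$$\Theta\simeq\Theta_{\rm can}+R_1,\qquad R_1=\int_\Sigma\alpha\cdot\delta y,\tag{32}$$

where $\alpha$ has degree one and $y$ denotes Dirac's variables.

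### B. Removal of the remainder

Suppose that a one-form $\Theta'$ satisfies

$$\Theta'\simeq\Theta_{\rm can}+R_s+(\text{degree}>s),$$

where $R_s$ has degree $s$. After integration by parts,

$$R_s=\int_\Sigma\Big(\alpha\cdot\delta y+\sum_{k\ge1}\big(\beta_k\cdot\delta u^{(k)}+\gamma_k\cdot\delta r_k\big)\Big).$$

The coefficients $\alpha$ and $\beta_k$ have degree $s$, and $\gamma_k$ has degree $s-1$. For $s=1$ we assume $\beta_k=\gamma_k=0$, as is true in (32).

Let $\Omega_{\rm can}=\delta\Theta_{\rm can}$. The equation $i_{V_s}\Omega_{\rm can}=-R_s$ is algebraic and has a unique solution $V_s$. Its components along $y$ are those of $\alpha$, up to order and sign, and

$$V_s\,r_k=-\beta_k,\qquad V_s\,u^{(k)}=\gamma_k\qquad(k\ge1).$$

Thus $V_1$ raises the degree by one, and $V_s$ raises it by at least $s-1$ for $s\ge2$.

Since $R_s$ converges, only finitely many $\beta_k$ contribute to each weight. It follows that $V_s$ preserves convergent sums. The weight is never smaller than the degree, so $\exp\mathbb L_{V_s}$ converges. It is an invertible local change of variables that commutes with $\delta$ and with spatial derivatives.

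We have $\mathbb L_{V_s}\Theta_{\rm can}\simeq-R_s$. All the other terms created by the exponential have degree greater than $s$, up to exact forms. Hence

$$\exp(\mathbb L_{V_s})\,\Theta'\simeq\Theta_{\rm can}+(\text{degree}>s).$$

Start from (32) and repeat this step for $s=1,2,\dots$. Step $s$ changes only terms of weight at least $s-1$. The composition of all the steps therefore converges, and so does the composition of their inverses in the opposite order. Up to any given weight, each limit agrees with a finite composition, so it preserves convergent sums. We call the first limit $\Phi$.

### C. Summary

There is an invertible local change of variables $\Phi$, independent of $\xi$, such that

$$\Phi\,\Omega=\Omega_{\rm can},\qquad \Phi f\equiv\Phi^{-1}f\equiv f\pmod{\mathfrak m}\tag{33}$$

for every local function $f$. In particular, $\Phi$ preserves $\mathfrak m$, $\mathfrak n$ and $\mathcal I$. Every step is covariant under changes of coordinates on $\Sigma$, so $\Phi$ is defined globally.

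## V. THE GAUGE GENERATOR AND ITS ALGEBRA

### A. Exact closure and the transformation of the metric

Define

$$G(\xi)=\Phi J(\xi),\qquad \hat g_{\mu\nu}=\Phi g_{\mu\nu},\qquad \hat X_\xi=\Phi X_\xi\Phi^{-1}.\tag{34}$$

By (23) and (33), $i_{\hat X_\xi}\Omega_{\rm can}=-\delta G(\xi)$. This means that $\hat X_\xi=\{\,\cdot\,,G(\xi)\}$. Applying $\Phi$ to (26) and (19), we obtain

$$\{G(\xi),G(\eta)\}=G([\xi,\eta]),\qquad\{\hat g_{\mu\nu},G(\xi)\}=\mathcal L_\xi\hat g_{\mu\nu}.\tag{35}$$

No constraint has been used. This proves (A) and the first statement of (B). The second statement of (B) follows from (33).

### B. The constraints

By the Gauss–Codazzi equations, the first term of (24) is $H[\varepsilon]$ with $p$ replaced by $\pi$. We denote it by $H_\pi[\varepsilon]$. Thus

$$J(\xi)=H_\pi[\varepsilon]+\sum_{k\ge0}\int_\Sigma P_k^{\mu\nu}\,(\mathcal L_\xi g)^{(k)}_{\mu\nu}.\tag{36}$$

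Let $J_{m,\nu}$ be the coefficient of $\xi^{\nu(m)}$. The expression $(\mathcal L_\xi g)^{(k)}$ contains $\xi^{(l)}$ only for $l\le k+1$. The highest derivative contributes $2P_k^{0\mu}g_{\mu\nu}\xi^{\nu(k+1)}$. Using (12) and (27), we find

$$J_{m+1,\nu}=-\sqrt{-g}\,g^{00}g_{\nu\mu}z_m^\mu+\sum_{j>m}Az_j,\qquad J_{0,\nu}=-2g_{\nu\mu}E^{0\mu}\big|_\Sigma+\sum_{j\ge0}Az_j .\tag{37}$$

The first system is triangular with an algebraically invertible diagonal, so the $J_m$ with $m\ge1$ generate $\mathfrak n$. Modulo $\mathfrak n$ we have $\pi\equiv p$, and $J_0$ is an invertible combination of $\mathcal H_\perp$ and $\mathcal H_i$. Hence the $J_m$ generate $\mathcal I$. So do the $G_m=\Phi J_m$, since $\Phi$ preserves $\mathcal I$. This proves (C).

The coefficient $W^{(0)}=z_0$ lies in $\mathcal I$. The $(0\nu)$ components of $E=BW$ show that $W^{(1)}$ does too. By (15), so does every $W^{(k)}$. Therefore $E\equiv0$ modulo $\mathcal I$ to all orders in $t$. Since $\hat g\equiv g$ and $\pi\equiv p$ modulo $\mathcal I$, the proof of (B) is complete.

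### C. Comparison with Castellani's generator

In (36) the $P_k$ and $\pi-p$ lie in $\mathfrak n$, and $\Phi$ is the identity modulo $\mathfrak m$. After integration by parts we can therefore write

$$G(\xi)=H[\varepsilon]+\sum_{k\ge0}\int_\Sigma r_k^\mu\,c_{k,\mu}$$

with local functions $c_{k,\mu}$. As $H[\varepsilon]$ does not depend on the $r_k$,

$$\{u^{(k)}_\mu,G(\xi)\}\equiv c_{k,\mu}\pmod{\mathfrak n}.$$

By (A) and (C), the PB with $G(\xi)$ preserves $\mathcal I$. Also $u_\mu^{(k)}-\hat g^{(k)}_{0\mu}$ lies in $\mathcal I$. Hence (35) gives

$$c_{k,\mu}\equiv(\mathcal L_\xi\hat g)^{(k)}_{0\mu}\pmod{\mathcal I}.$$

Modulo $\mathcal I$, the metric $\hat g$ solves the Einstein equations. Its time derivatives then agree with those obtained from Hamilton's equations in (5). This proves (D) and completes the proof of the Theorem.

The correction can be written explicitly when the added momenta vanish. Modulo $\mathfrak m$, equations (29), (33) and (36) give

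$$G(\xi)\equiv H_\pi[\varepsilon]+\int_\Sigma\Big(\psi^{ij}\mathcal L_\xi g_{ij}+r_0^\mu\,\mathcal L_\xi g_{0\mu}\Big).$$

Here $\mathcal L_\xi g_{ij}=\delta H_\pi[\varepsilon]/\delta\pi^{ij}$, while $\mathcal L_\xi g_{0\mu}$ does not contain $\partial_tq$. Since $H_\pi$ is quadratic in $\pi=p-\psi$,

$$G(\xi)\equiv G_C(\xi)-\int_\Sigma\frac{N\xi^0}{\sqrt q}\Big(\psi^{ij}\psi_{ij}-\frac{(\psi^i_i)^2}{d-2}\Big)\pmod{\mathfrak m}.\tag{38}$$

By (30), the generator of [4] acquires a term quadratic in Dirac's primary constraints. The remaining terms of $G(\xi)$ contain the added momenta and are determined recursively by Section IV B.

Finally, consider $H_T=G(\partial_t)$. By (D), it equals

$$H[N,N^i]+\sum_{k\ge0}\int_\Sigma r_k^\mu\,u_\mu^{(k+1)}$$

up to terms quadratic in the constraints. This is Dirac's total Hamiltonian, extended to the whole tower. Since $[\xi,\partial_t]=-\partial_t\xi$, equation (2) gives

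$$\{G_{m+1},H_T\}=-G_m,\qquad\{G_0,H_T\}=0 .\tag{39}$$

Castellani's chain now ends in zero, as it does in Yang–Mills theory.

### D. Summary

The constraints of vacuum GR, supplemented by the momenta of pure-gauge variables, form an equivariant momentum map for the Lie algebra of space-time vector fields. The three limitations of [4] noted in the Introduction are removed. The metric transforms by (1) off the constraint surface, the generator depends only on phase-space variables, and its algebra is (2). By (C) and (D), the constraint surface and its gauge orbits are the ordinary ones, so no degree of freedom has been added. The structure functions of the hypersurface deformation algebra appear when the field-dependent combinations $\varepsilon^\perp,\varepsilon^i$ are used as parameters and the added variables are discarded.

The result is classical and concerns the Lie algebra, not a group of finite transformations. The two-form (20) and the momentum map (25) are finite expressions at every point of $\mathcal P$. The passage to canonical variables, however, is a formal power series in $r_1,r_2,\dots$ with local coefficients. We do not claim that it converges analytically, and we do not know whether another choice would make it terminate.
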